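\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\shadow}[2]{\partial^{(#1)}(#2)}

\title{A short proof of the probability threshold\\ for the stability of $\alpha(G(n,r,s))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The graph $G(n,r,s)$ joins two $r$-subsets of $[n]$ when they have exactly $s$ common points. Koshelev and Raigorodskii proved that for fixed $s\ge1$ and $r>2s+2$ its independence number survives random deletion of edges down to a retention probability of order $\ln n/n^{r-2s-1}$, and no further. We give a short proof that uses no $\Delta$-system theorem and quotes only the Kruskal--Katona theorem. The same proof covers the case $r=2s+2$, which they left open.\\
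{\bf Keywords:} generalized Johnson graphs, random subgraphs, independence number, forbidden intersections, supersaturation.
\end{abstract}

\section{Introduction}

The generalized Johnson graph $G(n,r,s)$ has the $r$-subsets of $[n]=\{1,\dots,n\}$ as its vertices, and $F,F'$ are adjacent when $|F\cap F'|=s$. For an $(s+1)$-set $R\subset[n]$, the \emph{star} $V_R$ consists of all vertices containing $R$. Stars are independent sets. For $s=0$ and $n\ge 2r$ there are no larger ones, by the Erd\H os--Ko--Rado theorem \cite{EKR}. Frankl and F\"uredi extended this to positive $s$.

\begin{theorem}[\cite{FF}]\label{thm:FF}
If $r\ge 2s+2$ are fixed and $n$ is large, then $\alpha(G(n,r,s))=\binom{n-s-1}{r-s-1}$.
\end{theorem}

The stability problem asks how many edges can be removed at random before this number changes.

\begin{definition}
The random graph $G_p(n,r,s)$ has the same vertices as $G(n,r,s)$ and retains each edge with probability $p$, independently. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$.
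\end{definition}

For $s=0$ the sharp threshold for the equality $\alpha(G_p(n,r,s))=\alpha(G(n,r,s))$ was found in \cite{BNR,BBN,DT,BKL}. For fixed $r\ge 2s+2$, Pyaderkin \cite{Pya} showed that the two numbers have the same order of magnitude once $p\ge\ln n/n^{r-2s-1}$. Koshelev and Raigorodskii \cite{KR} then located the threshold for exact equality. Put
\[
M=\binom{n}{s+1}\binom{n-s-1}{r},\qquad \Delta=\binom rs\binom{n-r-s-1}{r-2s-1},
\]
so that $\ln M/\Delta=\Theta(\ln n/n^{r-2s-1})$.

\begin{theorem}[\cite{KR}]\label{thm:KR}
Fix $s\ge1$, $r>2s+2$ and $\varepsilon\in(0,1)$. W.h.p.\ $\alpha(G_p(n,r,s))$ exceeds $\alpha(G(n,r,s))$ if $p\le(1-\varepsilon)\ln M/\Delta$, and equals it if $p=\omega(\ln M/\Delta)$.
\end{theorem}

Their proof adapts the supersaturation argument of Kupavskii and Shubin \cite{KS}. It decomposes a family into homogeneous pieces by the Jiang--Longbrake version of F\"uredi's $\Delta$-system theorem, analyses the pieces with two structural results from \cite{FF}, and then selects and cleans a slowly growing number of stars. We prove the following slightly stronger statement without these steps.

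\begin{theorem}\label{thm:main}
Fix $s\ge1$, $r\ge 2s+2$ and $\varepsilon\in(0,1)$. There is a constant $C=C(r,s)$ for which the following hold.
\begin{enumerate}
\item If $p\le(1-\varepsilon)\ln M/\Delta$, then w.h.p.\ $\alpha(G_p(n,r,s))>\alpha(G(n,r,s))$.
\item If $p\ge C\ln n/n^{r-2s-1}$, then w.h.p.\ $\alpha(G_p(n,r,s))=\alpha(G(n,r,s))$.
\end{enumerate}
\end{theorem}

Two observations make the proof short. First, a family with few edges can be made independent by deleting few vertices (Lemma~\ref{lem:removal}). Second, in an independent family the members through a given $s$-set meet again inside a set of bounded size. These bounded sets define a closure operation on every member at once, so no homogeneous subfamily has to be extracted. The outcome is one inequality (Lemma~\ref{lem:key}), which handles both the families close to a star and those far from every star.

\begin{remark}
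Theorem~\ref{thm:main} contains Theorem~\ref{thm:KR} and confirms the expectation in \cite{KR} that it extends to $r=2s+2$. Theorem~\ref{thm:FF} is not assumed: for $s\geq 1$ it comes out of the proof. We do not decide whether $\ln M/\Delta$ is a sharp threshold, as suggested in \cite{KR}.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Applying the Frankl--Katona theorem to an intersection-closed system, counting subsets that lie in only one member, and comparing the shadows that belong to different centers all come from Frankl and F\"uredi \cite{FF}. Describing an intersecting family by boundedly many small sets is in the spirit of Deza, Erd\H os and Frankl \cite{DEF}; see the survey \cite{Kup}. Splitting the vertices outside a star by degree and bounding the shadow of those of low degree follows \cite{KS,KR}, as does the use of Cauchy--Schwarz over $s$-sets. The second moment calculation and the final union bound are those of \cite{KR}. The contribution here is to replace homogenization and cleaning by the two observations above.
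\end{remark}

\section{Preliminaries}

Throughout, $s\ge1$ and $r\ge2s+2$ are fixed, $n$ is large, and implied constants depend only on $r$ and $s$. We write
\[
k=r-s-1\ge s+1,\qquad N=\binom{n-s-1}{k}=|V_R|.
\]

\begin{definition}
For a family $\cA$ of subsets of $[n]$, let $\shadow{i}{\cA}$ be the family of $i$-sets that lie in a member of $\cA$, and put
\[
\mu(\cA)=\frac{|\cA|}{\binom nk},\qquad \sigma(\cA)=\frac{|\shadow{s}{\cA}|}{\binom ns}.
\]
If $\cA$ is a set of vertices of $G(n,r,s)$ spanning $e(\cA)$ edges, put also
\[
\rho(\cA)=\max_{|R|=s+1}\mu(\cA\cap V_R),\qquad \eta(\cA)=\frac{e(\cA)}{n^{2k-s}}.
\]
\end{definition}

All four quantities are monotone in $\cA$, and $\sigma,\rho\le1$. The one result we use without proof is the Kruskal--Katona theorem in Lov\'asz's form.

\begin{theorem}[\cite{Kru,Kat}; {\cite[13.31(b)]{Lov}}]
If $\cB$ is a family of $k$-sets and $|\cB|=\binom xk$ with real $x\ge k$, then $|\shadow{s}{\cB}|\ge\binom xs$.
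\end{theorem}

For $k\le x\le n$ the factors of $\binom xk/\binom nk=\prod_{i=0}^{k-1}\frac{x-i}{n-i}$ are non-increasing in $i$, and the first $s$ of them multiply to $\binom xs/\binom ns$. Hence
\begin{equation}\label{eq:KK}
\mu(\cB)^{s/k}\le\sigma(\cB)\qquad\text{for every }\cB\subset\tbinom{[n]}k.
\end{equation}

The next two lemmas are classical, and we include their proofs. The first is due to Calczynska-Karlowicz (see \cite{AF}); the branching argument goes back to Erd\H os and Lov\'asz \cite{EL}.

\begin{lemma}\label{lem:kernel}
Let $\cL$ be a family of nonempty, pairwise intersecting sets of size at most $r$. There is a set $K\subset\bigcup\cL$ with $|K|\le r^{r+1}$ such that $L\cap L'\cap K\ne\varnothing$ for all $L,L'\in\cL$.
\end{lemma}

\begin{proof}
A \emph{cover} is a set meeting every member of $\cL$. For each set $Y$ that is not a cover, fix $L_Y\in\cL$ disjoint from $Y$. Every inclusion-minimal cover can be built from $Y=\varnothing$ by repeatedly adding a point of $L_Y$ until $Y$ becomes a cover. So there are at most $r^r$ minimal covers of size at most $r$. Let $K$ be their union. Each $L\in\cL$ is a cover, so it contains a minimal cover $T\subset K$, and $T$ meets every $L'\in\cL$.
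\end{proof}

\begin{lemma}[Frankl and Katona \cite{FK}]\label{lem:FK}
Let $A_1,\dots,A_t$ be subsets of a finite set $X$, not necessarily distinct. If $|\bigcap_{i\in I}A_i|\ne|I|-1$ for every nonempty $I\subset[t]$, then $t\le|X|$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. No $A_i$ is empty. Let $d(z)$ be the number of indices $j$ with $z\in A_j$. Given $z\in A_i$, consider the $d(z)-1$ sets $(A_i\cap A_j)\setminus\{z\}$, where $j\ne i$ and $z\in A_j$. They are subsets of $A_i\setminus\{z\}$ and again satisfy the hypothesis, so $d(z)\le|A_i|$. Therefore
\[
t=\sum_i\sum_{z\in A_i}\frac1{|A_i|}\le\sum_i\sum_{z\in A_i}\frac1{d(z)}\le|X|.\qedhere
\]
\end{proof}

The following removal lemma uses the random two-colouring familiar from set-pair inequalities. For removal lemmas about disjoint pairs, in other ranges of the parameters, see \cite{FR,DT}.

\begin{lemma}\label{lem:removal}
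Any set $\cA$ of vertices of $G(n,r,s)$ can be made independent by deleting at most $2\cdot4^r\sqrt{|\shadow{s}{\cA}|\,e(\cA)}$ vertices.
\end{lemma}

\begin{proof}
Label each edge $FF'$ inside $\cA$ by $F\cap F'\in\shadow{s}{\cA}$. Let $e_S$ be the number of edges labelled $S$, and let $F_iF_i'$, $1\le i\le\nu_S$, be a maximal matching among them. Colour the points of $[n]\setminus S$ red or blue, uniformly and independently. Call $i$ \emph{good} if $F_i\setminus S$ is red and $F_i'\setminus S$ is blue. This has probability at least $4^{-r}$, so some colouring has at least $4^{-r}\nu_S$ good indices. For any good $i$ and $j$ we have $F_i\cap F_j'=S$. Hence $e_S\ge(4^{-r}\nu_S)^2$.

Delete the vertices of all these matchings. By maximality no edge remains. The number of deleted vertices is at most $2\cdot4^r\sum_S\sqrt{e_S}$, and Cauchy--Schwarz finishes the proof, since $\sum_Se_S=e(\cA)$.
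\end{proof}

We can now prove the main inequality.

\begin{lemma}\label{lem:key}
For every set $\cA$ of vertices of $G(n,r,s)$, the quantities $\mu,\sigma,\rho,\eta$ of $\cA$ satisfy
\[
\mu\le\sigma\left(\frac{\sigma^{1/k}+\rho^{1/k}}2+O\Bigl(\frac1n\Bigr)\right)+O\bigl(\sqrt{\sigma\eta}\bigr).
\]
\end{lemma}

\begin{proof}
The deletion in Lemma~\ref{lem:removal} lowers $\mu$ by $O(\sqrt{\sigma\eta})$ and does not increase $\sigma$ or $\rho$. So we may assume that $\cA$ is independent.

\smallskip
\emph{Closed sets.} For $S\in\shadow{s}{\cA}$, the sets $F\setminus S$ with $S\subset F\in\cA$ pairwise intersect. Lemma~\ref{lem:kernel} gives a set $K_S$ of size $O(1)$, disjoint from $S$, that meets $F\cap F'$ whenever $F,F'\in\cA$ both contain $S$.

Let $F\in\cA$. Call $H\subset F$ \emph{closed in $F$} if $F\cap K_S\subset H$ for every $s$-set $S\subset H$. The set $F$ is closed in $F$, and so is any intersection of sets closed in $F$. Thus each subset of $F$ has a \emph{closure}, its smallest closed superset. For all $F,F'\in\cA$,
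\begin{equation}\label{eq:avoid}
\text{if $H$ is closed in $F$ and $H'$ is closed in $F'$, then $|H\cap H'|\ne s$.}
\end{equation}
Indeed, if $S=H\cap H'$ had $s$ points, then a point of $F\cap F'\cap K_S$ would lie in $H\cap H'=S$, whereas $K_S$ is disjoint from $S$.

A \emph{basis} of $F$ is an inclusion-minimal subset whose closure is $F$. Let $\cA_0$ consist of the members that have a basis of size less than $k$. Among the other members, let $\cA_1$ consist of those with exactly one basis and $\cA_2$ of those with at least two.

\smallskip
\emph{Members with a small basis.} Each $F\in\cA_0$ is the closure of a $(k-1)$-set $Y\subset F$. As $k-1\ge s$, there are at most $|\shadow{s}{\cA}|\,n^{k-1-s}$ choices for $Y$. While $Y\ne F$, the set $Y$ is not closed in $F$, so $F\setminus Y$ has a point in some $K_S$ with $S\subset Y$. There are $O(1)$ candidates for this point, and they depend only on $Y$. Adding it to $Y$ and repeating, we recover $F$ in one of $O(1)$ ways. Hence
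\begin{equation}\label{eq:A0}
\mu(\cA_0)=O(\sigma/n).
\end{equation}

\emph{Large bases.} Let $B$ be a basis of $F$ with $|B|\ge k$, and let $B\subset F'\in\cA$. We claim that $|B|=k$ and $F'=F$. For $x\in B$, let $H_x$ be the closure of $B\setminus\{x\}$ in $F$. By minimality of $B$ we have $x\notin H_x$. Take a set $Z$ of $|B|-s-1\ge0$ new points and put
\[
X=\bigl((F\cap F')\setminus B\bigr)\cup Z,\qquad A_x=\bigl((H_x\cap F')\setminus B\bigr)\cup Z\quad(x\in B).
\]
For nonempty $I\subset B$, the set $H=\bigcap_{x\in I}H_x$ is closed in $F$, and $H\cap B=B\setminus I$. Applying \eqref{eq:avoid} with $H'=F'$, we get
\[
\Bigl|\bigcap_{x\in I}A_x\Bigr|=|H\cap F'|-(|B|-|I|)+|Z|=\bigl(|H\cap F'|-s\bigr)+|I|-1\ne|I|-1.
\]
Lemma~\ref{lem:FK} now gives $k\le|B|\le|X|=|F\cap F'|-s-1\le k$. Equality holds throughout, which proves the claim.

So every basis of a member of $\cA_1\cup\cA_2$ is a $k$-set lying in no other member of $\cA$. With \eqref{eq:KK} this yields
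\begin{equation}\label{eq:A12}
\mu(\cA_1)+2\mu(\cA_2)\le\mu\bigl(\shadow{k}{\cA}\bigr)\le\sigma^{k/s}\le\sigma\cdot\sigma^{1/k}.
\end{equation}

\emph{Members with a unique basis.} Let $F\in\cA_1$ have basis $B$, and call the $(s+1)$-set $R=F\setminus B$ its \emph{center}. For $x\in B$ the set $F\setminus\{x\}$ contains no basis, so its closure is not $F$, and so it is closed. Taking intersections, we see that $R\cup P$ is closed in $F$ for every $P\subset B$.

If $F'\in\cA_1$ has basis $B'$ and center $R'\ne R$, then $|B\cap B'|<s$. Otherwise we could choose $P\subset B\cap B'$ of size $s-|R\cap R'|\ge0$, and the sets $R\cup P$ and $R'\cup P$ would violate \eqref{eq:avoid}.

Let $\cB_R$ be the family of bases of the members of $\cA_1$ with center $R$. We have just shown that the families $\shadow{s}{\cB_R}\subset\shadow{s}{\cA}$ are pairwise disjoint. Also $\mu(\cB_R)\le\rho\le1$ and $1-s/k\ge1/k$. By \eqref{eq:KK},
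\begin{equation}\label{eq:A1}
\mu(\cA_1)=\sum_R\mu(\cB_R)^{s/k}\mu(\cB_R)^{1-s/k}\le\sum_R\sigma(\cB_R)\,\rho^{1/k}\le\sigma\cdot\rho^{1/k}.
\end{equation}
Adding \eqref{eq:A0} to the average of \eqref{eq:A12} and \eqref{eq:A1} proves the lemma.
\end{proof}

\section{Proof}

We prove the two parts of Theorem~\ref{thm:main} in turn. The first ends with the equality $\alpha(G(n,r,s))=N$, which is established independently in the second.

\begin{proof}[Proof of the easy part]
Let $p\le(1-\varepsilon)\ln M/\Delta$. There are $M$ pairs $(R,F)$ in which $R$ is an $(s+1)$-set and $F$ is a vertex disjoint from $R$. For each of them, $G(n,r,s)$ has exactly $\Delta$ edges between $F$ and $V_R$. Let $X$ count the pairs for which none of these edges is retained. Since $p\Delta=O(\ln n)$ and $\Delta=\Omega(n)$, we have $p^2\Delta=o(1)$, and so
\[
\mE X=M(1-p)^\Delta\ge(1-o(1))M^\varepsilon\to\infty.
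\]
The edge sets of two distinct pairs $(R,F)$ and $(R',F')$ have $O(\Delta/n)$ edges in common. Indeed, if $F\ne F'$, the only possible common edge is $FF'$. If $F=F'$, the other end of a common edge contains $R\cup R'$ and $s$ points of $F$, which leaves at most $r-2s-2$ points to choose. As $(1-p)^{-O(\Delta/n)}=1+o(1)$, it follows that
\[
\mE X^2\le\mE X+(1+o(1))(\mE X)^2.
\]
By Chebyshev's inequality, $X>0$ w.h.p. In that case some $V_R\cup\{F\}$ is independent in $G_p(n,r,s)$, and its size is $N+1>\alpha(G(n,r,s))$.
\end{proof}

\begin{proof}[Proof of the hard part]
Let $\cF$ be a set of $N+1$ vertices, and let $V_R$ be a star containing as many of them as possible. Put
\[
m=|\cF\setminus V_R|\ge1,\qquad\delta=m\Big/\binom nk\le1,
\]
so that $|V_R\setminus\cF|=m-1$. We show that for some $c=c(r,s)>0$,
\begin{equation}\label{eq:super}
e(\cF)\ge c\,m\,n^{k-s}.
\end{equation}
This is equivalent to $\eta(\cF)=\Omega(\delta)$.

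A set $P\subset[n]\setminus R$ of size $j\le s$ lies in $d_j=\binom{n-s-1-j}{k-j}=\Theta(n^{k-j})$ members of $V_R$. Call $P$ \emph{poor} if at least half of these are missing from $\cF$. A missing member contains $\binom kj$ such $j$-sets, so there are $O(mn^{j-k})$ poor $j$-sets. Summing over $0\le j\le s$, we find that $O(mn^{s-k})$ of the $s$-subsets of $[n]$ contain a poor set.

Let $\cB$ consist of the members of $\cF\setminus V_R$ that have fewer than $d_s/3$ neighbours in $\cF\cap V_R$. We claim that every $S\in\shadow{s}{\cB}$ contains a poor set. Let $S\subset F\in\cB$. Since $R\not\subset F$, the number $j=s-|F\cap R|$ is nonnegative, and we can choose a $j$-set $P\subset S\setminus R$. A member of $V_R$ containing $P$ is adjacent to $F$ unless it contains a further point of $F\setminus R$, and there are only $O(d_j/n)$ such exceptions. If $P$ were not poor, $F$ would have at least $d_j/2-O(d_j/n)\ge d_s/3$ neighbours in $\cF\cap V_R$, a contradiction. This proves the claim, and hence
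\[
\sigma(\cB)\le L\delta\qquad\text{for some constant }L=L(r,s)\ge1.
\]
Define the constant $\delta_0\in(0,1)$ by $L(L\delta_0)^{1/k}=1/5$.

\smallskip
\emph{Case $\delta\le\delta_0$.} If $|\cB|\le m/2$, then $e(\cF)\ge md_s/6$ and \eqref{eq:super} holds. Otherwise $\mu(\cB)\ge\delta/2$, while $\rho(\cB)\le\mu(\cB)\le\delta$. Lemma~\ref{lem:key} applied to $\cB$ gives
\[
\frac\delta2\le L\delta\Bigl((L\delta)^{1/k}+O(1/n)\Bigr)+O\bigl(\sqrt{\delta\,\eta(\cB)}\bigr)\le\frac\delta4+O\bigl(\sqrt{\delta\,\eta(\cF)}\bigr).
\]
Thus $\eta(\cF)=\Omega(\delta)$.

\smallskip
\emph{Case $\delta>\delta_0$.} By the choice of $R$ we have $\rho(\cF)=(N+1-m)/\binom nk\le1-\delta_0$. Also $\mu(\cF)=1-o(1)$ and $\sigma(\cF)\le1$. Lemma~\ref{lem:key} applied to $\cF$ gives
\[
1-o(1)\le\frac{1+(1-\delta_0)^{1/k}}2+O\bigl(\sqrt{\eta(\cF)}\bigr).
\]
Thus $\eta(\cF)=\Omega(1)$, and \eqref{eq:super} is proved. In particular any $N+1$ vertices span an edge, so $\alpha(G(n,r,s))=N$.

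\smallskip
Finally, let $C=3r/c$ and $p\ge C\ln n/n^{k-s}$, noting that $k-s=r-2s-1$. The family $\cF$ is determined by $R$, the $m-1$ missing members of $V_R$ and the $m$ members outside $V_R$. So at most $n^{s+1}n^{k(m-1)}n^{rm}\le n^{2rm}$ families have a given value of $m$. By \eqref{eq:super}, each of them is independent in $G_p(n,r,s)$ with probability at most $\exp(-pcmn^{k-s})\le n^{-3rm}$. The probability that $\alpha(G_p(n,r,s))>N$ is therefore at most $\sum_{m\ge1}n^{-rm}=o(1)$. Since stars remain independent, w.h.p.\ $\alpha(G_p(n,r,s))=N$.
\end{proof}

\end{document}
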